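# The ternary Goldbach problem, uniformly over number fields

Claude

*Autonomous unpublished manuscript*

## Preface

In any fixed number field, every sufficiently large odd integer is a sum of three primes. We determine the shape of the dependence of "sufficiently large" on the field: it is enough that the norm exceed a fixed power of the discriminant. The exponent is absolute, so it does not depend even on the degree. Apart from the value of the exponent, which we do not compute, the result is best possible.

**Organization.** Section 1 states the results and outlines the proof, and Section 2 sets up notation. Part I bounds exponential sums on the minor arcs. Part II approximates them on the major arcs. These two parts are independent. Part III uses only Propositions 3.1, 4.1 and 4.2 from them, and completes the proof.

## 1. Introduction

Let $K$ be a number field of degree $n$, with ring of integers $\mathcal O$ and discriminant of absolute value $D$. A *prime* is an element of $\mathcal O$ generating a nonzero prime ideal. An element is *odd* if it lies in no prime ideal of norm $2$. For $x$ in $K_\infty=\prod_{v\mid\infty}K_v$, put
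$$\|x\|=\prod_v|x_v|^{n_v},\qquad n_v=[K_v:\mathbb R].$$
On $K$, this is the absolute value of the norm.

### 1.1 History and new developments

Rademacher [R1] carried the Hardy–Littlewood treatment of the three-primes problem to number fields, assuming a hypothesis on the zeros of Hecke $L$-functions. Mitsui [M] and Körner [Kö] obtained unconditional analogues of Vinogradov's theorem; see also Noda [N]. Kai [Ka] has since treated general linear patterns of primes. In these works the field is fixed, and the constants depend on it. We know of no earlier polynomial bound for the threshold in terms of the discriminant, even for quadratic fields.

**Theorem 1.1.** *There is an absolute, effectively computable constant $C$ with the following property. Let $K$ be any number field, and let $\nu\in\mathcal O$ be odd, with $\|\nu\|\ge(3D)^C$. Then $\nu=\pi_1+\pi_2+\pi_3$ with primes $\pi_j$ such that*
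$$|(\pi_j-\nu/3)_v|\le|\nu_v|/6\qquad\text{for all }v\mid\infty.$$
*In particular, if $\nu$ is totally positive, then so are the $\pi_j$.*

Thus, in an infinite class field tower, the theorem applies as soon as the geometric mean of the absolute values of the conjugates of $\nu$ exceeds one constant, the same at every level.

A power of $D$ is needed in both small and large degree.

* Let $m$ be odd and $d=m^2+1$ squarefree. In $\mathbb Q(\sqrt d)$, the element $m+2+\sqrt d$ is totally positive and has odd norm $4m+3>\sqrt D$. It is not a sum of three totally positive integers: one summand would have rational part at least $m+1$, and each of the others at least $1$.
* In a totally real field, a totally positive prime has trace greater than $n$. So $3$ is not a sum of three of them. In a totally real class field tower, $\|3\|=3^n$ is a fixed power of $D$.

The method also allows coefficients. Baker [B] raised the problem of bounding the least prime solution of $a_1p_1+a_2p_2+a_3p_3=b$. Over $\mathbb Q$, Liu and Tsang [LT] proved a bound polynomial in the coefficients; see Ching and Tsang [CT] for an explicit exponent. We obtain such a bound over all number fields at once.

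**Theorem 1.2.** *There is an absolute, effectively computable constant $C$ with the following property. Let $a_1,a_2,a_3$ be nonzero elements of $\mathcal O$ generating the unit ideal, let $\nu\in\mathcal O$, and put $\Delta=3D\|a_1a_2a_3\|$. Suppose that*
$$a_1x_1+a_2x_2+a_3x_3=\nu \tag{1.1}$$
*is soluble in nonzero residues modulo every prime ideal. Let $\xi_1,\xi_2,\xi_3\in K_\infty^\times$ satisfy (1.1), with*
$$|(a_i\xi_i)_v|\le4|(a_j\xi_j)_v|\quad\text{for all }i,j,v,\qquad\|a_1\xi_1\|\ge\Delta^C.$$
*Then (1.1) has a solution in primes $\pi_j$ of degree one with $|(\pi_j/\xi_j)_v-1|\le1/2$ for all $j$ and all $v\mid\infty$.*

**Corollary 1.3.** *Under the hypotheses of Theorem 1.2 on $a_1,a_2,a_3$ and $\nu$, equation (1.1) has a prime solution with*
$$|(a_j\pi_j)_v|\le3\max\big(|\nu_v|,\Delta^{C/n}\big)\qquad\text{for all }j\text{ and all }v\mid\infty.$$

### 1.2 Main ideas

What can we afford to lose? By Minkowski's bound, $2^n$ is at most a fixed power of $3D$. A factor $n^n$ is not, and such a factor occurs in the bounds of Weiss [W] and Thorner–Zaman [TZ] even for the least prime ideal in a ray class.

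On the minor arcs, we never choose an integral basis or a system of fundamental units. We count lattice points by the product formula, and measure Diophantine approximation by a product over the archimedean places. Each place then costs a bounded factor.

On the major arcs, even a factor $2^n$ would be too much. Following Montgomery–Vaughan [MV] and Liu–Tsang [LT], we take arcs whose number is a power of the size of the variables, and use a log-free zero density estimate. We keep the zeros inside the main term. After completion, that term becomes a triple convolution of a *pointwise positive* function. Losses exponential in $n$ then have to be paid for only out of a power saving.

For the positivity we need Linnik's three principles for characters of infinite order, with no term $n^n$. We prove them by the methods of Gallagher [G] and Lagarias–Montgomery–Odlyzko [LMO]. The term $n^n$ disappears because the large sieve for primes is applied only on long ranges, where $n$-fold smoothing is harmless. Nothing is assumed about Siegel zeros.

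## 2. Notation and preliminaries

### 2.1 General notation

Throughout, $\Delta\ge3D$. Implied constants are absolute and effective, apart from dependence shown by subscripts. Since $n\ll\log\Delta$, a product of $n$ bounded factors is at most $\Delta^{O(1)}$. When a main parameter $X\ge1$ is present, we write
$$F\lessapprox G\quad\text{if}\quad|F|\le\Delta^{O_\varepsilon(1)}X^\varepsilon G\ \text{ for every }\varepsilon>0.$$

The functions $\Lambda,\mu,\varphi$ are defined on ideals, and $\Lambda(\alpha)=\Lambda((\alpha))$. At most $n$ prime ideals lie over a rational prime. Hence $\zeta_K(\sigma)\le\zeta(\sigma)^n$ for $\sigma>1$, and at most $2^nY^2$ ideals have norm at most $Y$. For the same reason, both $N\mathfrak a/\varphi(\mathfrak a)$ and the number of divisors of $\mathfrak a$ are at most $\Delta^{O_\varepsilon(1)}(N\mathfrak a)^\varepsilon$.

Let $\mathfrak d$ be the different, and put
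$$e(x)=\exp(2\pi i\operatorname{Tr}x),\qquad\langle x\rangle=\prod_v\max(1,|x_v|)^{n_v}.$$
We use Lebesgue measure on $\mathbb R$ and twice Lebesgue measure on $\mathbb C$. A fractional ideal $\mathfrak c$ then has covolume $\sqrt D\,N\mathfrak c$ and dual lattice $\mathfrak c^{-1}\mathfrak d^{-1}$.

For a vector $y$ of positive reals, let $\mathcal B(y)=\{x:|x_v|\le y_v\text{ for all }v\}$. If all $r_v\ge1$, then $\mathcal B(ry)$ can be cut into at most $\Delta^{O(1)}\|r\|$ pieces, each with difference set inside $\mathcal B(y)$. Nonzero elements of $\mathfrak c$ have norm at least $N\mathfrak c$, and so
$$\#\big(\mathfrak c\cap\mathcal B(y)\setminus\{0\}\big)\le\Delta^{O(1)}\|y\|/N\mathfrak c. \tag{2.1}$$
Call $r$ *dyadic* if each $r_v\in\{1,2,4,\dots\}$. Then $\sum_{r\text{ dyadic}}\|r\|^{-1}\le2^n$. In particular, at most $2^nY$ dyadic vectors have $\|r\|\le Y$.

Fix a smooth $w:\mathbb C\to[0,1]$, equal to $1$ for $|z-1|\le1/4$ and to $0$ for $|z-1|\ge1/2$. Put $W(x)=\prod_vw(x_v)$. For $\xi\in K_\infty^\times$, our exponential sum is
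$$S_\xi(\theta)=\sum_{\alpha\in\mathcal O}\Lambda(\alpha)W(\alpha/\xi)e(\theta\alpha).$$
By (2.1), an ideal has at most $\Delta^{O(1)}$ generators with $W(\alpha/\xi)\ne0$.

The *denominator* of $\gamma\in K$ is $\mathfrak q_\gamma=\{a\in\mathcal O:a\gamma\in\mathfrak d^{-1}\}$. There are $\varphi(\mathfrak q)$ classes in $K/\mathfrak d^{-1}$ with denominator $\mathfrak q$. For $\eta\in K_\infty$, define the *height*
$$H_\xi(\gamma,\eta)=N\mathfrak q_\gamma\,\langle\xi\eta\rangle.$$

### 2.2 Hecke characters and $L$-functions

A *character* means a unitary character $\chi$ of the idele class group. Its conductor is $\mathfrak f_\chi$, and $L(s,\chi)=\sum\chi(\mathfrak a)(N\mathfrak a)^{-s}$ is its primitive $L$-function. We also write $\|\cdot\|$ for the idele norm, so that $L(s,\chi\|\cdot\|^{it})=L(s+it,\chi)$. The characters form a union of lines $\{\chi\|\cdot\|^{it}\}$, and $d\chi$ denotes the measure $dt$ on each line. A family is *$\delta$-separated* if no quotient of two of its members is $\|\cdot\|^{it}$ with $|t|<\delta$.

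Write $\chi_v(x)=(x/|x|)^{k_v}|x|^{in_vt_v}$. Put $\tau_v=1+|t_v|$ for real $v$ and $\tau_v=1+|t_v|+|k_v|$ for complex $v$. Define
$$\mathfrak C(\chi)=N\mathfrak f_\chi\prod_v\tau_v^{n_v},\qquad\ell(\chi)=\log(\Delta\mathfrak C(\chi)).$$
Then $\mathfrak C(\chi\chi')\le\mathfrak C(\chi)\mathfrak C(\chi')$, and $\mathfrak C(\chi)=N\mathfrak f_\chi$ if $\chi^2=1$.

If $\chi=\|\cdot\|^{it}$, put $E_\chi=1$ and let $s_\chi=1-it$ be the pole of $L(s,\chi)$. Otherwise put $E_\chi=0$. We use the following standard consequences of the Hadamard product and the functional equation (see [IK, Ch. 5] and, for convexity, [R2]). For $1<\sigma\le2$ and integers $k\ge2$,
$$-\Re\frac{L'}L(\sigma,\chi)=\Re\frac{E_\chi}{\sigma-s_\chi}-\sum_{\rho\text{ nontrivial}}\Re\frac1{\sigma-\rho}+O(\ell(\chi)), \tag{2.2}$$
$$\frac1{(k-1)!}\sum_{\mathfrak a}\frac{\Lambda(\mathfrak a)\chi(\mathfrak a)(\log N\mathfrak a)^{k-1}}{(N\mathfrak a)^\sigma}=\frac{E_\chi}{(\sigma-s_\chi)^k}-\sum_\rho\frac1{(\sigma-\rho)^k}, \tag{2.3}$$
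$$|L(\tfrac12,\chi)|\le\Delta^{O(1)}\mathfrak C(\chi),\qquad\frac{L'}L(-\tfrac14,\chi)\ll\ell(\chi). \tag{2.4}$$
An unrestricted sum over $\rho$ includes the trivial zeros, whose real parts lie in $\{0,-\frac12,-1,\dots\}$. Applying (2.2) first to $\zeta_K$ and then to $L(s,\chi)$ gives, for $0<\delta\le1$,
$$\sum_{\mathfrak a}\frac{\Lambda(\mathfrak a)}{(N\mathfrak a)^{1+\delta}}\le\frac1\delta+O(\log\Delta),\qquad\sum_\rho\frac{\delta^2}{|1+\delta-\rho|^2}\ll1+\delta\ell(\chi). \tag{2.5}$$
Here the trivial zeros contribute $O(n\delta^2)$.

Let $G=\widehat{\mathcal O}^\times\times K_\infty^\times$, an open subgroup of the ideles. We write its elements as $(u,x)$ and let $du$ be the Haar probability measure. For the Haar measure $du\,dx/\|x\|$, the dual measure on characters is $d\chi/(2\pi V)$, where
$$V=\kappa\sqrt D=2^{r_1}(2\pi)^{r_2}h_KR_K/w_K,\qquad\kappa=\operatorname{Res}_{s=1}\zeta_K(s).$$
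Convexity gives $\kappa\le\Delta^{O(1)}$, and Zimmert [Zi] proved that $R_K/w_K\gg1$. Hence $\kappa$, $V$ and their reciprocals are at most $\Delta^{O(1)}$.

Let $\mathcal Z(Y)$ be the multiset of pairs $(\chi,\beta)$ with $\mathfrak C(\chi)\le Y$, $0\le\beta<1$ and $L(\beta,\chi)=0$, counted with multiplicity. Complex zeros are included in this notation, since their imaginary parts are absorbed into $\chi$.

**Lemma 2.1.** *For $Y\ge1$, the set $\{\chi:\mathfrak C(\chi)\le Y\}$ has measure at most $\Delta^{O(1)}Y^4$. For $0<\delta\le1$, a $\delta$-separated subset has at most $\Delta^{O(1)}Y^4/\delta$ elements. Moreover $|\mathcal Z(Y)|\le\Delta^{O(1)}Y^5$.*

*Proof.* Fix the conductor $\mathfrak f$ and a dyadic $r$ with $r_v\le\tau_v<2r_v$. There are at most $4^nY^3$ choices, and $N\mathfrak f\,\|r\|\le Y$. Let $U\subset G$ be given by
$$u\equiv1\pmod{\mathfrak f},\qquad|x_v-1|\le\frac1{100r_v}\quad\text{for all }v.$$
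Its measure $m(U)$ is at least $\Delta^{-O(1)}/Y$. It injects into the idele class group, because a unit $\epsilon$ with $\|\epsilon-1\|<1$ equals $1$.

For the characters in question, $\Re\chi_v\ge1/2$ on $U$ for every $v$. Thus $|\int_U\chi|\ge2^{-n}m(U)$. By Plancherel, these characters have measure at most $2\pi V4^n/m(U)$. This proves the first claim.

Twisting by $\|\cdot\|^{it}$ with $|t|\le1$ multiplies $\mathfrak C$ by at most $2^n$, which gives the second claim. For the third, take a maximal $1$-separated subset and use (2.5) with $\delta=1$. ∎

# Part I. Minor arcs

## 3. Type I and type II sums

We aim at a power saving, so logarithms and powers of $\Delta$ may be lost freely. What must be avoided is any loss growing faster than exponentially in $n$.

**Proposition 3.1.** *Let $X=\|\xi\|\ge1$ and $P\ge1$. Suppose that $H_\xi(\gamma,\eta)\ge P$ whenever $\theta=\gamma+\eta$ with $\gamma\in K$. Then*
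$$S_\xi(\theta)\lessapprox XP^{-1/2}+X^{7/8}.$$

These hypotheses are in force throughout the section.

### 3.1 A counting lemma

**Lemma 3.2.** *Let $M=\|y\|$ satisfy $1\le M\le\Delta^{O(1)}X^{1/2}$, and put $z_v=|\xi_v|/y_v$. Then*
$$\Sigma:=\sum_{0\ne a\in\mathcal O\cap\mathcal B(2y)}\ \sum_{h\in\mathfrak d^{-1}}\langle z(\theta a-h)\rangle^{-3}\le\Delta^{O(1)}\frac MP.$$

*Proof.* For dyadic $r$, let $\mathcal N(r)$ count the pairs $(a,h)$ in the sum with $\theta a-h\in\mathcal B(r/z)$. Since $\Sigma\le8^n\sum_r\|r\|^{-3}\mathcal N(r)$, it suffices to prove
$$\mathcal N(r)\le\Delta^{O(1)}\|r\|^2M/P. \tag{3.1}$$

Suppose $0\ne a\in\mathcal O\cap\mathcal B(4y)$ and $\theta a-h\in\mathcal B(r/z)$. Put $\gamma=h/a$ and $\eta=\theta-\gamma$. Then
$$a\in\mathfrak q_\gamma,\qquad|a_v|\max(1,|\xi_v\eta_v|)\le4r_vy_v.$$
By (2.1), the number of such pairs with a given $\gamma$ is at most
$$\Delta^{O(1)}\|r\|M/H_\xi(\gamma,\eta)\le\Delta^{O(1)}\|r\|M/P. \tag{3.2}$$

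Define $t\ge1$ by $t^n=\max(1,16^nDM^2/X)$, so that $t^n\le\Delta^{O(1)}$. Call $(a,h)\in\mathcal O\times\mathfrak d^{-1}$ *close* if $a\in\mathcal B(4y)$ and $\theta a-h\in\mathcal B(1/(tz))$. For two close pairs,
$$ah'-a'h=a'(\theta a-h)-a(\theta a'-h')$$
lies in $\mathfrak d^{-1}$ and has norm at most $8^nM^2/(t^nX)<1/D$. It therefore vanishes. Likewise, a close pair with $a=0$ has $h=0$. So all nonzero close pairs have the same $\gamma$, and by (3.2) there are at most $1+\Delta^{O(1)}M/P$ close pairs.

Cut $\mathcal B(r/z)$ into at most $\Delta^{O(1)}\|r\|$ pieces with difference sets in $\mathcal B(1/(tz))$. Two pairs belonging to one piece differ by a close pair. Hence
$$\mathcal N(r)\le\Delta^{O(1)}\|r\|(1+M/P).$$
If $\mathcal N(r)\ne0$, then (3.2) gives $1\le\Delta^{O(1)}\|r\|M/P$, and (3.1) follows. ∎

### 3.2 From ideals to elements

Vaughan's identity, with $U=X^{1/4}$ and truncations by norm, reads
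$$\Lambda=\Lambda_{\le U}+\mu_{\le U}*\log N-\mu_{\le U}*\Lambda_{\le U}*1+\Lambda_{>U}*(\mu_{>U}*1). \tag{3.3}$$
In $S_\xi$ we have $2^{-n}X\le\|\alpha\|\le2^nX$. So the first term contributes nothing unless $X\le\Delta^{O(1)}$, in which case its contribution is $\lessapprox1$. Each other term gives sums over factorizations $(\alpha)=\mathfrak a\mathfrak b$, with coefficients $c_{\mathfrak a}c'_{\mathfrak b}$, where $c_{\mathfrak a},c'_{\mathfrak b}\lessapprox1$.

The two middle terms are of *type I*: $N\mathfrak a\le X^{1/2}$, and $c'_{\mathfrak b}$ is $1$ or $\log N\mathfrak b$. We split the last term according to whether the argument of $\Lambda$ has norm at most $X^{1/2}$. Both pieces are of *type II*: after naming the factors suitably, $X^{1/4}<N\mathfrak a\le2^nX^{1/2}$.

The factors need not be principal. Restrict to a range $M_0/2<N\mathfrak a\le M_0$, and put $y_0=(M_0\sqrt D)^{1/n}$. By Minkowski's theorem, choose in each $\mathfrak a$ an element $a\ne0$ with all $|a_v|\le y_0$. Then $(a)=\mathfrak a\mathfrak c$ with $N\mathfrak c\le2\sqrt D$. Moreover
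$$y_v/2<|a_v|\le y_v\quad\text{for all }v,$$
where $y=y_0/r$ for a dyadic $r$ with $\|r\|\le2\sqrt D$.

There are $\lessapprox1$ choices of $(M_0,\mathfrak c,r)$, and we fix one. Then $a$ determines $\mathfrak a$, and
$$\alpha=ab,\qquad b\in\mathfrak c^{-1},\qquad\mathfrak b=b\mathfrak c.$$
Define $M$ and $z$ as in Lemma 3.2. Note that $N\mathfrak a\le M\le2\sqrt D\,N\mathfrak a$.

Let $\Phi(x)$ be $W(ax/\xi)$, or $W(ax/\xi)W(a'x/\xi)$ with $a'$ a second element of the same kind. Then $\Phi(zx)$ is a product of functions of the $x_v$, supported in $1/2\le|x_v|\le3$, with bounded derivatives of each fixed order. The dual of $\mathfrak c^{-1}$ is contained in $\mathfrak d^{-1}$, so Poisson summation gives
$$\sum_{b\in\mathfrak c^{-1}}\Phi(b)e(\vartheta b)\lessapprox\frac XM\sum_{h\in\mathfrak d^{-1}}\langle z(\vartheta-h)\rangle^{-3}. \tag{3.4}$$
The same holds with an extra factor $\log N\mathfrak b$, since
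$$\log N\mathfrak b=\log(\|z\|N\mathfrak c)+\sum_vn_v\log|b_v/z_v|.$$

### 3.3 Minor-arc totals

By (3.4) with $\vartheta=\theta a$ and Lemma 3.2, a type I sum is $\lessapprox(X/M)\Sigma\lessapprox X/P$.

In a type II sum $S_{II}$, there are $\lessapprox M$ values of $a$ and $\lessapprox X/M$ values of $b$, by (2.1). Cauchy–Schwarz in $b$ gives
$$|S_{II}|^2\lessapprox\frac XM\sum_{a,a'}\Big|\sum_{b\in\mathfrak c^{-1}}W(ab/\xi)W(a'b/\xi)e(\theta(a-a')b)\Big|.$$
The diagonal terms of the double sum total $\lessapprox X$. By (3.4), the others total $\lessapprox X\Sigma$. Therefore
$$|S_{II}|^2\lessapprox X^2(M^{-1}+P^{-1}).$$
Since $M>X^{1/4}$, Proposition 3.1 follows. ∎

# Part II. Major arcs

## 4. Overview and results

Our first result says that all the zeros together weigh less than the pole of $\zeta_K$. It must hold with no factor $\Delta^{O(1)}$ in front.

**Proposition 4.1.** *There is an absolute constant $B\ge1$ such that, for $Q\ge\Delta$, $Y\ge Q^B$ and $R\ge1$, at least one of the following holds.*

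1. *We have $\sum_{(\chi,\beta)\in\mathcal Z(Q)}Y^{\beta-1}\le1-(\Delta R)^{-B}$.*
2. *There is one pair $(\chi_1,\beta_1)\in\mathcal Z(Q)$, with $\chi_1^2=1$ and $N\mathfrak f_{\chi_1}>R$, whose removal makes this sum at most $1/4$.*

Our second result expresses $S_\xi$ in terms of these zeros. For $\gamma\in K$ and $u\in\widehat{\mathcal O}$, define $e(\gamma u)$ by reducing $u$ modulo $\mathfrak q_\gamma$. Put
$$T_\xi^{\chi,\sigma}(\gamma,\eta)=\int_G\chi(u,x)\|x\|^{\sigma-1}W(x/\xi)e(\gamma u)e(\eta x)\,du\,dx. \tag{4.1}$$

**Proposition 4.2.** *Let $X=\|\xi\|$, $1\le P\le X^{1/30}$ and $H_\xi(\gamma,\eta)\le\Delta^{O(1)}P$. Then*
$$VS_\xi(\gamma+\eta)-T_\xi^{1,1}(\gamma,\eta)+\sum_{(\chi,\beta)\in\mathcal Z(P^2)}T_\xi^{\chi,\beta}(\gamma,\eta)\lessapprox XP^{-10}.$$

## 5. The large sieve and the zeros

In this section $Q\ge\Delta$ and $\mathcal L=\log Q$, so that $n\ll\mathcal L$. We quote two power sum inequalities. In both, $z_1\neq0$ has the largest modulus among the complex numbers $z_j$.

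* **Sós–Turán [ST].** If $M$ is an integer and there are at most $M$ numbers $z_j$, then $|\sum_jz_j^k|\ge(|z_1|/50)^k$ for some integer $k\in[M,2M]$.
* **Lagarias–Montgomery–Odlyzko [LMO, Thm. 4.2]**; see also [Za, Thm. 2.3]. If $\sum_j|z_j|<\infty$, then $\Re\sum_jz_j^m\ge|z_1|^m/9$ for some integer $m$ with $1\le m\le24\sum_j|z_j|/|z_1|$.

### 5.1 A large sieve for primes

**Lemma 5.1.** *There is an absolute $B_0$ such that the following holds. Let $\chi_1,\dots,\chi_J$ be $1/\mathcal L$-separated, with $\mathfrak C(\chi_j)\le Q$. If $Y\ge Q^{B_0}$ and $|c_{\mathfrak p}|\le1$, then*
$$\sum_j\Big|\sum_{Y<N\mathfrak p\le YQ}\frac{c_{\mathfrak p}\chi_j(\mathfrak p)}{N\mathfrak p}\Big|^2\ll1.$$

*Proof.* Put $T=2(\mathcal L+n)\asymp\mathcal L$. Let $\phi$ be the convolution of $2\max(0,1-|y|/T)$ with $n$ copies of $\frac12\mathbf 1_{[-1,1]}$. (Repeated convolutions of this kind are used in [W].) Then $0\le\phi\le2$, $\phi\ge1$ on $[0,\mathcal L]$, and $\phi$ vanishes outside $[-2T,2T]$. Its Laplace transform is
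$$\widetilde\phi(s)=2T\Big(\frac{\sinh(Ts/2)}{Ts/2}\Big)^2\Big(\frac{\sinh s}s\Big)^n.$$
Thus
$$\widetilde\phi(it)\ll\frac{\mathcal L}{(1+\mathcal L|t|)^2},\qquad|\widetilde\phi(-\tfrac12+it)|\le\frac{Q^{O(1)}}{(1+|t|)^{n+2}}.$$

Let $\mathfrak C(\psi)\le Q^2$, $\mathfrak f_\psi\mid\mathfrak m$, $N\mathfrak m\le Q^2$ and $(\mathfrak e,\mathfrak m)=1$. Mellin inversion, a shift to $\Re s=-1/2$ and (2.4) give, for any $Y\ge1$,
$$\sum_{\substack{\mathfrak e\mid\mathfrak a\\(\mathfrak a,\mathfrak m)=1}}\frac{\psi(\mathfrak a)}{N\mathfrak a}\phi\Big(\log\frac{N\mathfrak a}Y\Big)=E_\psi\frac{\kappa\,\varphi(\mathfrak m)}{N\mathfrak m\,N\mathfrak e}\widetilde\phi(s_\psi-1)Y^{s_\psi-1}+O\Big(\frac{Q^{O(1)}}{\sqrt Y}\Big). \tag{5.1}$$
Take $\psi=1$ and $\mathfrak e=\mathfrak m=\mathcal O$, and recall that $\kappa\ge Q^{-O(1)}$. We obtain $\sum_{N\mathfrak a\le z}1/N\mathfrak a\gg\kappa\mathcal L$ for some $z\le Q^{O(1)}$.

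Selberg's weights $\lambda_{\mathfrak e}$, supported on $N\mathfrak e\le z$, therefore satisfy $\lambda_{\mathcal O}=1$, $|\lambda_{\mathfrak e}|\le1$ and
$$\sum_{\mathfrak e,\mathfrak e'}\frac{\lambda_{\mathfrak e}\lambda_{\mathfrak e'}}{N[\mathfrak e,\mathfrak e']}=\Big(\sum_{N\mathfrak e\le z}\frac{\mu^2(\mathfrak e)}{\varphi(\mathfrak e)}\Big)^{-1}\ll\frac1{\kappa\mathcal L}. \tag{5.2}$$
Put $\varpi(\mathfrak a)=(\sum_{\mathfrak e\mid\mathfrak a}\lambda_{\mathfrak e})^2$. Its mean value over ideals is (5.2). The mean value of $\varpi(\mathfrak a)\mathbf 1_{(\mathfrak a,\mathfrak m)=1}$ is no larger, since $\varpi\ge0$.

Now consider the matrix
$$A_{ij}=\sum_{\mathfrak a}\frac{\varpi(\mathfrak a)\chi_i(\mathfrak a)\overline{\chi_j}(\mathfrak a)}{N\mathfrak a}\phi\Big(\log\frac{N\mathfrak a}Y\Big).$$
Expand $\varpi$ and use (5.1) with $\psi=\chi_i\overline{\chi_j}$ and $\mathfrak m=\mathfrak f_{\chi_i}\mathfrak f_{\chi_j}$. The error is at most $Q^{O(1)}Y^{-1/2}$. There is a main term only if $\psi=\|\cdot\|^{it}$, and it is then $\ll(1+\mathcal L|t|)^{-2}$. Since $J\le Q^{O(1)}$ by Lemma 2.1, we get $\sum_j|A_{ij}|\ll1$ once $B_0$ is large.

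We may assume $Y\ge z$, so that $\varpi(\mathfrak p)=1$ for $N\mathfrak p>Y$. It follows that
$$\sum_{Y<N\mathfrak p\le YQ}\frac1{N\mathfrak p}\Big|\sum_jb_j\chi_j(\mathfrak p)\Big|^2\ll\sum_j|b_j|^2$$
for all $b_j$. The case of the trivial character alone gives $\sum_{Y<N\mathfrak p\le YQ}1/N\mathfrak p\ll1$. The lemma follows by duality. ∎

### 5.2 A log-free density estimate

**Lemma 5.2.** *There is an absolute $B_1\ge1$ such that, for $0\le\delta\le1$, the number of $(\chi,\beta)\in\mathcal Z(Q)$ with $\beta\ge1-\delta$ is $O(Q^{B_1\delta})$.*

*Proof.* We may increase $\delta$ so that $\lambda:=\delta\mathcal L\ge1$. By Lemma 2.1, we may then assume $\delta\le10^{-5}$. By (2.5), an $L$-function with $\mathfrak C(\chi)\le Q$ has $O(\lambda)$ zeros within $300\delta$ of $1+\delta$.

Discard the $O(\lambda)$ pairs with $\chi=\|\cdot\|^{it}$, $|t|\le200\delta$. Among the characters of the remaining pairs, choose a maximal $1/\mathcal L$-separated family $\chi_1,\dots,\chi_J$. The number to be bounded is $O(\lambda(J+1))$.

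Let $M=\lceil A\lambda\rceil$, with $A$ a large absolute constant. For $\chi=\chi_j$, put $z_\rho=\delta/(1+\delta-\rho)$. At most $M$ zeros have $|z_\rho|\ge1/200$, and one has $|z_\rho|\ge1/2$. By Sós–Turán, the sum of $z_\rho^k$ over these zeros has modulus at least $100^{-k}$ for some $k\in[M,2M]$.

Multiply (2.3) at $\sigma=1+\delta$ by $\delta^k$. The other zeros and the pole contribute $O(\lambda200^{-k})$, by (2.5). Thus
$$\Big|\delta\sum_{\mathfrak a}\frac{\Lambda(\mathfrak a)\chi_j(\mathfrak a)}{N\mathfrak a}p_k(\delta\log N\mathfrak a)\Big|\ge100^{-k}-O(\lambda200^{-k}),\qquad p_k(y)=\frac{y^{k-1}e^{-y}}{(k-1)!}.$$

We have $p_k(y)\le300^{1-k}e^{-y/2}$ both for $y\le M/1000$ and for $y\ge100M$. In the first range, use $(k-1)!\ge((k-1)/e)^{k-1}$. In the second, use $y^{k-1}/(k-1)!\le4^{k-1}e^{y/4}$. By (2.5), these ranges contribute $O(\lambda300^{-k})$.

Put $Y_0=e^{M/(1000\delta)}$ and $Y_1=e^{100M/\delta}$. Since $p_k\le1$, the higher prime powers of norm exceeding $Y_0$ contribute $\ll\delta nY_0^{-1/4}\ll\lambda200^{-k}$. Hence, for each $j$, there is a $k\in[M,2M]$ with
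$$\Big|\sum_{Y_0<N\mathfrak p\le Y_1}\frac{c_{k,\mathfrak p}\chi_j(\mathfrak p)}{N\mathfrak p}\Big|\ge\tfrac12\,100^{-2M},$$
where the $c_{k,\mathfrak p}$ are independent of $j$ and $|c_{k,\mathfrak p}|\le100M$.

Now $Y_0\ge Q^{A/1000}\ge Q^{B_0}$, and $(Y_0,Y_1]$ is covered by $O(A)$ intervals $(Y,YQ]$. Squaring, summing over $j$ and $k$, and applying Lemma 5.1 gives $J\ll M^3100^{4M}\le e^{O(\lambda)}$. ∎

### 5.3 The exceptional zero

The next argument is the classical one of Landau and Page, in the form used by Hoffstein and Ramakrishnan [HR].

**Lemma 5.3.** *There is an absolute $c_0\in(0,1)$ such that $\mathcal Z(Q)$ contains at most one pair with $\beta>1-c_0/\mathcal L$, counted with multiplicity. Its character is real.*

*Proof.* Let $\epsilon$ be a small absolute constant and $c_0=\epsilon^8$. Suppose there are two such pairs, with characters $\chi,\chi'$. Choose $\delta=\epsilon^j/\mathcal L$, with $j\in\{1,3,5,7\}$, so that none of $\chi,\chi',\chi\overline{\chi'}$ equals $\|\cdot\|^{it}$ with $\epsilon\delta<|t|<\delta/\epsilon$. This is possible because the four ranges are disjoint.

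Write $\psi\sim\psi'$ if $\psi\overline{\psi'}=\|\cdot\|^{it}$ with $|t|\le\epsilon\delta$. By the choice of $\delta$, this is an equivalence relation on $1,\chi,\chi'$. Put $b(\psi)=-\delta\,\Re(L'/L)(1+\delta,\psi)$. For $\psi\in\{1,\chi,\chi',\chi\overline{\chi'}\}$, (2.2) gives
$$b(\psi)\le\mathbf 1_{\psi\sim1}-m+O(\epsilon)$$
whenever $L(s,\psi)$ has at least $m\le2$ zeros within $3\epsilon\delta$ of $1$.

If all three of $1,\chi,\chi'$ are equivalent, then $b(1)\le-1+O(\epsilon)$. If exactly two are, then $b(1)+b(\psi)\le-1+O(\epsilon)$, where $\psi\in\{\chi,\chi'\}$ and $\psi\not\sim1$. If no two are, then
$$3b(1)+2b(\chi)+2b(\chi')+2b(\chi\overline{\chi'})\le-1+O(\epsilon).$$

In each case the left side is a series with nonnegative terms, a contradiction. In the last case, the coefficient is $|1+\chi+\chi'|^2$ at powers of a prime unramified for both characters. At any other prime, at most one of $\chi,\chi',\chi\overline{\chi'}$ is unramified.

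Finally, $\mathcal Z(Q)$ is stable under conjugation, so a unique such pair has a real character. ∎

We call this pair, if it exists, *exceptional*.

**Lemma 5.4.** *Let $(\chi_1,\beta_1)\in\mathcal Z(Q)$ with $\chi_1^2=1$. Let $\beta\ge-2$ be a real zero of $L(s,\chi)$, where $\mathfrak C(\chi)\le Q$ and $(\chi,\beta)\ne(\chi_1,\beta_1)$. Then, with absolute $B_2,B_3$,*
$$Q^{-B_2(1-\beta)}\ll(1-\beta_1)\mathcal L,\qquad1-\beta_1\ge(\Delta N\mathfrak f_{\chi_1})^{-B_3}.$$

*Proof.* Add (2.3), with $\sigma=2$ and $k=2m$, for the four characters $1,\chi_1,\chi,\chi\chi_1$. The left side has nonnegative real part. Indeed, where $\chi_1$ is unramified the coefficient is $(1+\chi_1)(1+\chi)$. Elsewhere, at most one of $\chi,\chi\chi_1$ is unramified.

Match each pole $1-it$ of one of the four functions $L(s,\psi)$ with the zero $\beta_1-it$ of its partner $L(s,\psi\chi_1)$. A matched pair contributes at most $2m(1-\beta_1)$ in modulus. Hence
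$$\Re\sum_{\rho\text{ unmatched}}(2-\rho)^{-2m}\le8m(1-\beta_1).$$
The zero $\beta$ of $L(s,\chi)$ is unmatched, and $\sum|2-\rho|^{-2}\ll\mathcal L$ by (2.5). The second power sum inequality therefore gives an $m\ll\mathcal L$ with
$$e^{-2m(1-\beta)}\le(2-\beta)^{-2m}\le72m(1-\beta_1).$$
This proves the first bound. For the second, apply the first with $Q=\Delta N\mathfrak f_{\chi_1}$ and the zero $\beta=-2$ of $\zeta_K$. ∎

*Proof of Proposition 4.1.* Put $\Omega=(1-\beta_1)\mathcal L<1$ if there is an exceptional pair $(\chi_1,\beta_1)$, and $\Omega=1$ otherwise. Lemma 5.2 gives $\sum_{\mathcal Z(Q)}Q^{2B_1(\beta-1)}\ll1$. Every nonexceptional pair satisfies $Q^{\beta-1}\le e^{-c_0}$ and $Q^{B_2(\beta-1)}\ll\Omega$. So, for $B$ large,
$$\sum_{\text{nonexceptional}}Y^{\beta-1}\le O\big(\Omega e^{-c_0(B-2B_1-B_2)}\big)\le\Omega/4.$$

If there is no exceptional pair, (1) holds. If there is one with $N\mathfrak f_{\chi_1}>R$, then (2) holds. In the remaining case,
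$$Y^{\beta_1-1}\le e^{-\Omega}\le1-\Omega/2,$$
so the full sum is at most $1-\Omega/4$. Since $\Omega\ge(\Delta R)^{-B_3}$ by Lemma 5.4, (1) holds. ∎

## 6. The explicit formula

*Proof of Proposition 4.2.* Write $\mathfrak q=\mathfrak q_\gamma$ and $T^{\chi,\sigma}=T_\xi^{\chi,\sigma}(\gamma,\eta)$. The integral over $u$ in (4.1) vanishes unless $\mathfrak f_\chi\mid\mathfrak q$. At each archimedean place, rescale by $\xi_v$ and integrate by parts in logarithmic coordinates. The local integral is $O_A((\max(1,|\xi_v\eta_v|)/\tau_v)^{An_v})$. Therefore, for every integer $A\ge0$,
$$|T^{\chi,\sigma}|\le\Delta^{O_A(1)}X^\sigma\big(P/\mathfrak C(\chi)\big)^A\qquad(-1\le\sigma\le2). \tag{6.1}$$
By Lemma 2.1, the case $A=5$ gives
$$\int|T^{\chi,\sigma}|\,\ell(\chi)\,d\chi\le\Delta^{O(1)}X^\sigma P^5. \tag{6.2}$$

Extend $f(u,x)=W(x/\xi)e(\gamma u)e(\eta x)$ by zero from $G$ to the ideles, and sum its translates by $K^\times$. Fourier inversion on the idele class group gives, for $\mathfrak a$ coprime to $\mathfrak q$,
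$$V\sum_{(\alpha)=\mathfrak a}W(\alpha/\xi)e((\gamma+\eta)\alpha)=\frac1{2\pi}\int T^{\chi,2}\,\frac{\chi(\mathfrak a)}{(N\mathfrak a)^2}\,d\chi.$$

Multiply by $\Lambda(\mathfrak a)$ and sum. We then restore the powers of primes dividing $\mathfrak q$. On the left this costs $\lessapprox1$. On the right it costs $\lessapprox X^{1/2}P^5$, as we see by moving these terms to $\sigma=1/2$ and using (6.2). Up to these errors,
$$VS_\xi(\gamma+\eta)=-\frac1{2\pi}\int T^{\chi,2}\,\frac{L'}L(2,\chi)\,d\chi.$$

On each line of characters this is a vertical contour integral, which we shift to $\sigma=-1/4$. The residues total $T^{1,1}-\sum T^{\chi,\beta}$, where the sum is over all zeros with $0\le\beta<1$. The new integral is $\lessapprox X^{-1/4}P^5$, by (2.4) and (6.2).

If $\mathfrak C(\chi)>P^2$, then (6.1) with $A=24$ gives $|T^{\chi,\beta}|\le\Delta^{O(1)}X\mathfrak C(\chi)^{-12}$. By Lemma 2.1, these zeros contribute $\lessapprox XP^{-10}$. Since $X^{1/2}P^5\le XP^{-10}$, we are done. ∎

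# Part III. The integral over the torus

## 7. The integrals over the major and minor arcs

We shall extend the major-arc integral to all pairs $(\gamma,\eta)$. To do so for all zeros at once, we need a cubic moment bound in which the archimedean parameters of $\chi$ do not appear.

### 7.1 A weighted $L^3$ bound

Let $\Gamma=(K/\mathfrak d^{-1})\times K_\infty$, with counting measure on the first factor.

**Lemma 7.1.** *For every character $\chi$ and $0\le\beta\le1$,*
$$\int_\Gamma H_\xi^{1/4}\,|T_\xi^{\chi,\beta}|^3\le\Delta^{O(1)}(N\mathfrak f_\chi)^{-1/8}\|\xi\|^{3\beta-1}.$$

*Proof.* The integral factors into a finite part and an archimedean part. Write $\mathfrak f=\mathfrak f_\chi$. The normalized Gauss sum $\int\chi(u,1)e(\gamma u)\,du$ vanishes unless $\mathfrak f\mid\mathfrak q_\gamma$, and has modulus at most $\sqrt{N\mathfrak f}/\varphi(\mathfrak q_\gamma)$. So the finite part is at most
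$$\sum_{\mathfrak f\mid\mathfrak q}\frac{(N\mathfrak q)^{1/4}(N\mathfrak f)^{3/2}}{\varphi(\mathfrak q)^2}\le\Delta^{O(1)}(N\mathfrak f)^{3/2}\sum_{\mathfrak f\mid\mathfrak q}(N\mathfrak q)^{-13/8}\le\Delta^{O(1)}(N\mathfrak f)^{-1/8}.$$

The integral over $x$ in (4.1) has modulus $\|\xi\|^\beta\prod_v|I_v(\xi_v\eta_v)|$, where
$$I_v(y)=\int_{K_v}w_1(x)\chi_v(x)e(xy)\,dx,\qquad w_1(x)=w(x)|x|^{n_v(\beta-1)}.$$
Plancherel gives $\int|I_v|^2\ll1$. Expanding the square and letting $t$ be the ratio of the two variables, we get
$$|I_v(y)|^2=\int_{|t|\le3}\chi_v(t)\int_{K_v}w_1(tx)w_1(x)|x|^{n_v}e(xy(t-1))\,dx\,dt.$$
The inner integral is $\ll(1+|y||t-1|)^{-3}$. Hence $|I_v(y)|^2\ll\max(1,|y|)^{-n_v}$, uniformly in $\chi_v$. It follows that
$$\int_{K_v}\max(1,|y|)^{n_v/4}|I_v(y)|^3\,dy\ll1.$$
Multiplying over $v$ proves the lemma. ∎

### 7.2 The arcs

From now on we assume the hypotheses of Theorem 1.2, with $C$ sufficiently large. With $B$ as in Proposition 4.1, set
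$$\xi=a_1\xi_1,\qquad X=\|\xi\|,\qquad P=X^{1/(60B)},\qquad Q=P^2,\qquad R=P^{1/(24B)}.$$
Each $\|\xi_j\|$ is within a factor $\Delta^{O(1)}$ of $X$. We wish to bound from below
$$\mathcal R=\sum_{a_1\alpha_1+a_2\alpha_2+a_3\alpha_3=\nu}\ \prod_{j=1}^3\Lambda(\alpha_j)W(\alpha_j/\xi_j).$$
With $S_j(\theta)=S_{\xi_j}(a_j\theta)$ and $\mathbb T=K_\infty/\mathfrak d^{-1}$, orthogonality gives
$$\mathcal R=\sqrt D\int_{\mathbb T}S_1(\theta)S_2(\theta)S_3(\theta)e(-\nu\theta)\,d\theta.$$

Write $H=H_\xi$. We have $a_j\mathfrak q_{a_j\gamma}\subseteq\mathfrak q_\gamma\subseteq\mathfrak q_{a_j\gamma}$, and the $a_j\xi_j$ are comparable at each place. Hence
$$\Delta^{-O(1)}H(\gamma,\eta)\le H_{\xi_j}(a_j\gamma,a_j\eta)\le\Delta^{O(1)}H(\gamma,\eta). \tag{7.1}$$

Let $\Gamma_P=\{H\le P\}\subset\Gamma$. The *major arcs* are its image in $\mathbb T$ under $(\gamma,\eta)\mapsto\gamma+\eta$. This map is injective on $\Gamma_P$. Indeed, if $\gamma-\gamma'=\eta'-\eta\ne0$, then
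$$\frac1{D\,N\mathfrak q_\gamma N\mathfrak q_{\gamma'}}\le\|\eta'-\eta\|\le\frac{2^n\langle\xi\eta\rangle\langle\xi\eta'\rangle}X,$$
which would give $X\le2^nDP^2$. The measure of $\Gamma_P$ is at most
$$P^3\int_\Gamma H^{-3}\le\Delta^{O(1)}P^3/X. \tag{7.2}$$

On the *minor arcs*, that is, the rest of $\mathbb T$, Proposition 3.1 and (7.1) give $S_1\lessapprox XP^{-1/2}$. By Parseval, $\int_{\mathbb T}|S_j|^2\lessapprox X$. So the minor arcs contribute $\lessapprox X^2P^{-1/2}$.

### 7.3 Completing the major-arc integral

Define functions on $\Gamma$ by
$$T_j^{\chi,\beta}(\gamma,\eta)=T_{\xi_j}^{\chi,\beta}(a_j\gamma,a_j\eta),\qquad T_j=T_j^{1,1}-\sum_{\mathcal Z(Q)}T_j^{\chi,\beta}.$$
Proposition 4.2, (7.2) and the trivial bound $S_j\lessapprox X$ now yield
$$V^3D^{-1/2}\mathcal R-\int_{\Gamma_P}T_1T_2T_3\,e(-\nu(\gamma+\eta))\lessapprox X^2P^{-1/2}. \tag{7.3}$$

Put $|T|_*=(\int_\Gamma H^{1/4}|T|^3)^{1/3}$. Multiplication by $a_j$ is $\|a_j\|$-to-one on $K/\mathfrak d^{-1}$ and has Jacobian $\|a_j\|$ on $K_\infty$. It therefore preserves the measure on $\Gamma$. By Lemma 7.1 and (7.1),
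$$|T_j^{\chi,\beta}|_*\le\Delta^{O(1)}X^{2/3}X^{\beta-1}(N\mathfrak f_\chi)^{-1/24}. \tag{7.4}$$

Apply Proposition 4.1 with $Y=X^{1/2}$. In both of its cases $\sum_{\mathcal Z(Q)}X^{\beta-1}\le5/4$, and so $|T_j|_*\le\Delta^{O(1)}X^{2/3}$. By Hölder's inequality, extending the integral in (7.3) to all of $\Gamma$ costs at most $\Delta^{O(1)}X^2P^{-1/4}$.

In case (1), put $\mathcal Z^*=\mathcal Z(Q)$ and $\omega=(\Delta R)^{-B}$, so that $\omega^3=\Delta^{-3B}P^{-1/8}$. In case (2), let $\mathcal Z^*$ be $\mathcal Z(Q)$ without $(\chi_1,\beta_1)$, and put $\omega=3/4$. Define $T_j^*$ like $T_j$, but with $\mathcal Z^*$. In case (2), replacing each $T_j$ by $T_j^*$ costs at most $\Delta^{O(1)}X^2R^{-1/24}$, by (7.4) and Hölder. Thus, in both cases,
$$V^3D^{-1/2}\mathcal R-\mathcal I\lessapprox\omega^3X^2R^{-1/24},\qquad\mathcal I=\int_\Gamma T_1^*T_2^*T_3^*\,e(-\nu(\gamma+\eta)). \tag{7.5}$$
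The integral $\mathcal I$ converges absolutely.

### 7.4 The main term

Put
$$F(u,x)=1-\sum_{(\chi,\beta)\in\mathcal Z^*}\chi(u,x)\|x\|^{\beta-1}.$$
This function is real, since $\mathcal Z^*$ is stable under conjugation. If $W(x/\xi_j)\ne0$, then $\|x\|\ge X^{1/2}$, and Proposition 4.1 gives
$$F(u,x)\ge\omega. \tag{7.6}$$
By definition,
$$T_j^*(\gamma,\eta)=\int_GF(u,x)W(x/\xi_j)e(a_j\gamma u)e(a_j\eta x)\,du\,dx.$$

Let $\mathfrak m$ be divisible by all conductors occurring in $\mathcal Z^*$. Let $\mathcal I_{\mathfrak m}$ be the part of $\mathcal I$ with $\mathfrak q_\gamma\mid\mathfrak m$. Orthogonality modulo $\mathfrak m$ and Fourier inversion on $K_\infty$ give
$$\mathcal I_{\mathfrak m}=\frac{N\mathfrak m}{\varphi(\mathfrak m)^3}\sum_{u_1,u_2,u_3}\frac1{\|a_3\|}\iint\prod_{j=1}^3F(u_j,x_j)W(x_j/\xi_j)\,dx_1\,dx_2.$$
Here the sum is over solutions of (1.1) in $(\mathcal O/\mathfrak m)^\times$, and $x_3$ is determined by (1.1).

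If $|(x_j/\xi_j)_v-1|\le1/32$ for $j=1,2$ and all $v$, then all three weights $W$ equal $1$. By (7.6),
$$\mathcal I_{\mathfrak m}\ge\Delta^{-O(1)}\omega^3X^2\,\mathfrak S(\mathfrak m),$$
where $\mathfrak S(\mathfrak m)$ is $N\mathfrak m/\varphi(\mathfrak m)^3$ times the number of terms in the sum.

The function $\mathfrak S$ is multiplicative. Some $a_j$ is a unit at $\mathfrak p$, so $\mathfrak S(\mathfrak p^k)=\mathfrak S(\mathfrak p)$. If $\mathfrak p\mid a_1a_2a_3$ or $N\mathfrak p=2$, the solubility hypothesis gives $\mathfrak S(\mathfrak p)\ge(N\mathfrak p)^{-2}$. At every other prime,
$$\mathfrak S(\mathfrak p)=\begin{cases}1-(N\mathfrak p-1)^{-2}&\text{if }\mathfrak p\mid\nu,\\1+(N\mathfrak p-1)^{-3}&\text{if }\mathfrak p\nmid\nu,\end{cases}$$
which is at least $(1-(N\mathfrak p)^{-2})^3$. Hence $\mathfrak S(\mathfrak m)\ge\Delta^{-2}4^{-n}\zeta_K(2)^{-3}$. Taking $\mathfrak m=(m!)$ and letting $m\to\infty$, we conclude that
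$$\mathcal I\ge\Delta^{-O(1)}\omega^3X^2. \tag{7.7}$$

## 8. Conclusion: proofs of the main results

*Proof of Theorem 1.2.* The parameter $R$ is an absolute positive power of $X$. Fix $\varepsilon$ in (7.5) so that $X^\varepsilon\le R^{1/48}$. If $X\ge\Delta^C$ with $C$ a sufficiently large absolute constant, the error in (7.5) is less than half of the bound (7.7). Therefore
$$\mathcal R\ge\Delta^{-O(1)}X^2P^{-1/8}\ge X^{7/4}.$$

A prime power ideal that is not a prime of degree one has norm $p^k$ with $k\ge2$. There are $\lessapprox X^{1/2}$ such ideals in our ranges, each with at most $\Delta^{O(1)}$ relevant generators. So the triples involving them contribute $\lessapprox X^{3/2}$ to $\mathcal R$. For $C$ large, some triple counted by $\mathcal R$ therefore consists of primes of degree one. The support of $W$ gives the required inequalities. ∎

*Proof of Theorem 1.1.* Take $a_j=1$ and $\xi_j=\nu/3$. Every element of a finite field is a sum of three nonzero elements, except for $0\in\mathbb F_2$. So the local condition holds for odd $\nu$. The factor $3^n$ in $\|\xi_1\|=3^{-n}\|\nu\|$ is absorbed by increasing $C$. ∎

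*Proof of Corollary 1.3.* Define $t\in K_\infty$ by $|t_v|=\max(|\nu_v|,\Delta^{C/n})$, with $t_v$ having the same argument as $\nu_v$ (positive if $\nu=0$). Apply Theorem 1.2 with $a_1\xi_1=a_2\xi_2=t$ and $a_3\xi_3=\nu-2t$. This is permitted because $|t_v|\le|\nu_v-2t_v|\le2|t_v|$, and it gives $|(a_j\pi_j)_v|\le3|t_v|$. ∎
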